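# The L¹ estimate for Riesz potentials by averaging over hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the inequality $\|I_\alpha u\|_{N/(N-\alpha)}\le C\|Ru\|_1$ of Schikorra, Spector and Van Schaftingen, for all $N\ge2$ and all $0<\alpha<N$ at once. The operator taking $I_1u$ to $I_\alpha u$ is an average of operators that act along hyperplanes, and on each hyperplane Young's convolution inequality is enough. The proof uses no maximal function, singular integral bound, duality argument, coarea formula, isoperimetric inequality or Sobolev embedding.

## 1. The theorem and its known proofs

Let $I_\alpha=(-\Delta)^{-\alpha/2}$ be the Riesz potential on $\mathbb R^N$, and let $R=\nabla I_1$ be the vector Riesz transform. Throughout,
$$N\ge 2,\qquad 0<\alpha<N,\qquad \theta=\frac{\alpha}{N},\qquad p=\frac1{1-\theta}=\frac N{N-\alpha}.$$

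**Theorem 1** (Schikorra–Spector–Van Schaftingen [SSV, Theorem A]). *There is a constant $C=C(\alpha,N)$ such that*
$$\|I_\alpha u\|_{L^p(\mathbb R^N)}\le C\,\|Ru\|_{L^1(\mathbb R^N;\mathbb R^N)}$$
*for all $u\in C_c^\infty(\mathbb R^N)$ with $Ru\in L^1(\mathbb R^N;\mathbb R^N)$.*

### Previous proofs

The case $\alpha=1$ is the inequality of Gagliardo [G] and Nirenberg [N]. The case $\alpha>1$ follows from it by the Hardy–Littlewood–Sobolev theorem. I know of three main routes that reach $\alpha<1$.

1. **Slicing and duality** [SSV]. The $L^p$ boundedness of the Riesz transforms reduces the theorem to a bilinear estimate. That estimate is proved by Van Schaftingen's slicing method [V1], together with pointwise bounds for mollified Riesz kernels and the Hardy–Littlewood maximal theorem.

2. **Function spaces** [SSV, §3.1]. One quotes a critical embedding of $\dot W^{1,1}$ into a Besov space, due to Solonnikov [So] and Kolyada [K] (see also [V2]), and passes from Besov spaces to potential spaces. The difficulty then lies in the quoted embedding.

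3. **Level sets.** Spector [Sp1] proved the stronger estimate with the Lorentz space $L^{p,1}$ on the left. His streamlined version [Sp2], which builds on Krantz–Peloso–Spector [KPS], is the simplest earlier proof I know. It treats $\alpha<1$ with a pointwise interpolation inequality, the weak-type maximal theorem, the coarea formula, the isoperimetric inequality and the boundedness of the Riesz transforms. The isoperimetric inequality is the geometric form of the case $\alpha=1$, so this route takes one case of the theorem as input.

More general theorems, with considerably longer proofs, are due to Hernandez–Spector [HS], Stolyarov [St1, St2] and Hu–Yang–Yuan [HYY].

### What is new

The contribution of this note is the proof in Section 2. It covers the whole range $0<\alpha<N$ without cases and assumes no case of the theorem. The only fact it uses about Riesz potentials is their Fourier multiplier, and the only inequalities it uses are those of Minkowski and Young. It also gives $C\le C_N/\alpha$, where $C_N$ depends only on $N$.

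The idea is to write $I_\alpha u=(-\Delta)^{(1-\alpha)/2}v$, where $\nabla v=Ru$, and to use the identity
$$(-\Delta)^{(1-\alpha)/2}=c\int_{S^{N-1}}(-\Delta_{\omega^\perp})^{(1-\alpha)/2}\,d\omega .$$
Here $\Delta_{\omega^\perp}$ is the Laplacian in the directions orthogonal to $\omega$. In [SSV] the nonlocal operator couples different slices, and the kernel bounds and the maximal theorem serve to control that coupling. Each operator on the right above acts on one slice at a time, so there is no coupling to control.

The ingredients have precedents.

- Slicing goes back to [G, N]. Balancing the mass of one slice against the total mass is taken from [V1, SSV].
- Averaging lower-dimensional operators is the method of rotations of Calderón and Zygmund [CZ]. Averages over families of hypersurfaces were used for the dual Bourgain–Brezis estimate by Chanillo, Van Schaftingen and Yung [CVY].
- Heat kernel formulas for fractional powers are standard, and are used in this setting in [KPS, Sp2].

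To my knowledge, this combination has not been used before to prove Theorem 1. It does not recover the Lorentz refinement of [Sp1].

Section 3 derives the two companion inequalities stated in [SSV] by the same method. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Normalize the Fourier transform by $u(x)=\int e^{ix\cdot\xi}\,\hat u(\xi)\,d\xi$. For Schwartz functions $u$ and $0<\beta<N$, one has [Ste, Ch. V, §1.1]
$$I_\beta u(x)=\int_{\mathbb R^N} e^{ix\cdot\xi}\,|\xi|^{-\beta}\,\hat u(\xi)\,d\xi. \tag{1}$$
Put $v=I_1u$ and $A=\|\nabla v\|_1=\|Ru\|_1$. By (1) and the Riemann–Lebesgue lemma, $v$ and $\nabla v$ are continuous and vanish at infinity.

On $\mathbb R^{N-1}$, let $G(y)=(4\pi)^{-(N-1)/2}e^{-|y|^2/4}$ and $\psi=-\Delta G$. Then
$$\int_{\mathbb R^{N-1}}\psi(y)e^{-iy\cdot\eta}\,dy=|\eta|^2e^{-|\eta|^2}.$$
Both $G$ and $\psi$ are radial, so they make sense on every hyperplane $\omega^\perp\subset\mathbb R^N$. For $\omega\in S^{N-1}$, $t>0$ and $x\in\mathbb R^N$, define
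$$Q_{t,\omega}(x)=\int_{\omega^\perp}\psi(y)\,v(x-ty)\,dy,\qquad T_\omega(x)=\int_0^\infty t^{\alpha-2}\,|Q_{t,\omega}(x)|\,dt .$$

**Step 1: averaging over hyperplanes.** Let $\xi_\omega$ be the orthogonal projection of $\xi$ onto $\omega^\perp$. By (1),
$$Q_{t,\omega}(x)=\int_{\mathbb R^N} e^{ix\cdot\xi}\;t^2|\xi_\omega|^2e^{-t^2|\xi_\omega|^2}\;|\xi|^{-1}\hat u(\xi)\,d\xi ,$$
which is continuous in $(t,\omega,x)$. For $\xi\neq0$ we have $|\xi_\omega|=|\xi|\sin\varphi$, where $\varphi$ is the angle between $\xi$ and $\omega$. Hence
$$\int_{S^{N-1}}\int_0^\infty t^{\alpha}|\xi_\omega|^2e^{-t^2|\xi_\omega|^2}\,dt\,d\omega
=\tfrac12\Gamma\big(\tfrac{\alpha+1}2\big)\int_{S^{N-1}}|\xi_\omega|^{1-\alpha}\,d\omega=\kappa\,|\xi|^{1-\alpha},$$
where
$$\kappa=\tfrac12\Gamma\big(\tfrac{\alpha+1}2\big)\,|S^{N-2}|\int_0^\pi(\sin\varphi)^{N-1-\alpha}\,d\varphi$$
and $|S^0|=2$. We have $0<\kappa<\infty$ because $N\ge2$ and $\alpha<N$. The multiplier just integrated is nonnegative, and $|\xi|^{-\alpha}\hat u\in L^1$. So Fubini's theorem and (1) give
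$$\kappa\, I_\alpha u(x)=\int_{S^{N-1}}\int_0^\infty t^{\alpha-2}\,Q_{t,\omega}(x)\,dt\,d\omega. \tag{2}$$
By Minkowski's integral inequality,
$$\kappa\,\|I_\alpha u\|_p\le\int_{S^{N-1}}\|T_\omega\|_p\,d\omega. \tag{3}$$

**Step 2: Young's inequality on each slice.** Fix $\omega$, and choose orthonormal coordinates $x=(x',z)\in\mathbb R^{N-1}\times\mathbb R$ in which $\omega=e_N$. Put
$$v_z=v(\cdot,z),\qquad a(z)=\int_{\mathbb R^{N-1}}|\nabla v(x',z)|\,dx',\qquad\text{so that}\quad\int_{\mathbb R}a(z)\,dz=A .$$
Since $v(x',z)=\int_{-\infty}^z\partial_Nv(x',s)\,ds$, we have
$$\|v_z\|_{L^1(\mathbb R^{N-1})}\le A,\qquad\text{and clearly}\qquad \|\nabla v_z\|_{L^1(\mathbb R^{N-1})}\le a(z).$$

For a function $\phi$ on $\mathbb R^{N-1}$ write $\phi_t=t^{1-N}\phi(\cdot/t)$. Then $\|\phi_t\|_p=t^{-(N-1)\theta}\|\phi\|_p=t^{\theta-\alpha}\|\phi\|_p$. An integration by parts gives two expressions for $Q_{t,\omega}$ as a convolution in $\mathbb R^{N-1}$:
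$$Q_{t,\omega}(\cdot,z)=\psi_t*v_z=-t\sum_{j=1}^{N-1}(\partial_jG)_t*\partial_jv_z .$$
Apply Young's inequality $\|f*g\|_p\le\|f\|_p\|g\|_1$ to each. With $K=\max\{\|\psi\|_p,\|\nabla G\|_p\}$, this gives
$$t^{\alpha-2}\,\|Q_{t,\omega}(\cdot,z)\|_{L^p(\mathbb R^{N-1})}\le K\,t^{\theta-2}\min\{A,\;t\,a(z)\}. \tag{4}$$
Now integrate in $t$, using Minkowski's inequality and splitting the integral at $t=A/a(z)$:
$$\|T_\omega(\cdot,z)\|_{L^p(\mathbb R^{N-1})}\le K\int_0^\infty t^{\theta-2}\min\{A,\,t\,a(z)\}\,dt=\frac{K}{\theta(1-\theta)}\,A^{\theta}a(z)^{1-\theta}.$$
This holds whenever $a(z)<\infty$, trivially so if $a(z)=0$. Because $p(1-\theta)=1$, taking the $L^p$ norm in $z$ yields
$$\|T_\omega\|_{L^p(\mathbb R^N)}\le\frac{K}{\theta(1-\theta)}\,A^\theta\Big(\int_{\mathbb R}a(z)\,dz\Big)^{1-\theta}=\frac{K\,A}{\theta(1-\theta)}. \tag{5}$$

Inserting (5) into (3) proves the theorem, with
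$$C=\frac{|S^{N-1}|\,K}{\kappa\,\theta(1-\theta)}.\qquad\qquad\blacksquare$$

## 3. Complements

### 3.1. The constant

The number $K$ is bounded in terms of $N$ alone, since $\|\phi\|_p\le\max\{\|\phi\|_1,\|\phi\|_\infty\}$. Also $\Gamma\ge\frac12$ on $(0,\infty)$, and
$$\int_0^\pi(\sin\varphi)^{N-1-\alpha}d\varphi\ge2\int_0^{\pi/2}(\sin\varphi)^{N-1-\alpha}\cos\varphi\,d\varphi=\frac2{N-\alpha}.$$
Thus $\kappa(1-\theta)\ge|S^{N-2}|/(2N)$, and $C\le C_N/\alpha$ for all $0<\alpha<N$.

### 3.2. The fractional gradient

Theorem A′ of [SSV] states that
$$\|u\|_p\le C\|\nabla I_{1-\alpha}u\|_1\qquad\text{for }0<\alpha<1,\ u\in C_c^\infty(\mathbb R^N).$$
To prove it, take $v=I_{1-\alpha}u$ in Section 2. The factor $|\xi|^{-1}$ in Step 1 becomes $|\xi|^{\alpha-1}$, so the left side of (2) becomes $\kappa\,u(x)$. Nothing else changes.

### 3.3. Curl-free and divergence-free fields

The method also gives inequality (1.3) of [SSV], again without singular integrals.

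**Theorem 2** ([SSV, (1.3)]; see also [V2]). *Let $F\in L^1(\mathbb R^N;\mathbb R^N)$ satisfy $\operatorname{curl}F=0$ or $\operatorname{div}F=0$ in the sense of distributions. Then $\|I_\alpha F\|_p\le C(\alpha,N)\|F\|_1$.*

*Proof.* Let $g_\varepsilon$ be a Gaussian approximate identity on $\mathbb R^N$. Since $I_\alpha F\in L^1+L^\infty$, we have $I_\alpha(g_\varepsilon*F)=g_\varepsilon*I_\alpha F\to I_\alpha F$ in $L^1_{\rm loc}$. By Fatou's lemma we may therefore replace $F$ by $g_\varepsilon*F$. The new field is smooth, and it and its derivatives vanish at infinity. It also satisfies (1), by Fubini's theorem and (1) for $g_\varepsilon$.

Let $P_\omega$ be the orthogonal projection onto $\omega^\perp$ in the curl-free case, and onto $\mathbb R\omega$ in the divergence-free case. Put
$$\widetilde Q_{t,\omega}(x)=\int_{\omega^\perp}G(y)\,P_\omega F(x-ty)\,dy=\int_{\mathbb R^N} e^{ix\cdot\xi}\,e^{-t^2|\xi_\omega|^2}P_\omega\hat F(\xi)\,d\xi .$$

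*Averaging.* Fix $\xi\ne0$, and set $e=\xi/|\xi|$ and $W=\hat F(\xi)$. Write $\omega=e\cos\varphi+\sigma\sin\varphi$, where $\sigma$ is a unit vector in $e^\perp$.

- In the curl-free case $W$ is a multiple of $e$, and the mean of $P_\omega W$ over $\sigma$ is $W\sin^2\varphi$.
- In the divergence-free case $e\cdot W=0$, and the mean of $P_\omega W$ over $\sigma$ is $W\sin^2\varphi/(N-1)$.

In both cases $|P_\omega W|\le|W|\sin\varphi$. Moreover,
$$\int_0^\infty t^{\alpha-1}e^{-t^2|\xi_\omega|^2}dt=\tfrac12\Gamma\big(\tfrac\alpha2\big)\,(|\xi|\sin\varphi)^{-\alpha}.$$
The function $(\sin\varphi)^{1-\alpha}$ is integrable on $S^{N-1}$, so Fubini's theorem applies. It gives
$$\kappa'\,I_\alpha F(x)=\int_{S^{N-1}}\int_0^\infty t^{\alpha-1}\,\widetilde Q_{t,\omega}(x)\,dt\,d\omega, \tag{6}$$
where $\kappa'=\tfrac c2\,\Gamma(\tfrac\alpha2)\int_{S^{N-1}}(\sin\varphi)^{2-\alpha}d\omega\in(0,\infty)$, with $c=1$ or $c=1/(N-1)$ respectively.

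*Slices.* Take coordinates in which $\omega=e_N$, and write $F=(F',F_N)$, $a(z)=\|F(\cdot,z)\|_1$ and $A=\|F\|_1$. Then $\widetilde Q_{t,\omega}(\cdot,z)=G_t*P_\omega F(\cdot,z)$.

The constraint expresses $\partial_NP_\omega F$ through derivatives in $x'$. In the two cases, respectively,
$$\partial_NF'=\nabla'F_N,\qquad\qquad \partial_NF_N=-\operatorname{div}'F'.$$
Convolve this identity with $G_t$, move the $x'$-derivatives onto $G_t$, and integrate in the last variable from $-\infty$ to $z$. The result is
$$|\widetilde Q_{t,\omega}(\cdot,z)|\le t^{-1}\,|\nabla G|_t*\int_{\mathbb R}|F(\cdot,s)|\,ds .$$
Apply Young's inequality to this bound and to $G_t*P_\omega F(\cdot,z)$. With $K'=\max\{\|G\|_p,\|\nabla G\|_p\}$, we obtain
$$t^{\alpha-1}\|\widetilde Q_{t,\omega}(\cdot,z)\|_{L^p(\mathbb R^{N-1})}\le K'\,t^{\theta-2}\min\{A,\;t\,a(z)\}.$$
The right side has the same form as in (4). So, as in (5), the inner integral in (6) has $L^p$ norm at most $K'A/(\theta(1-\theta))$. Minkowski's inequality in $\omega$ completes the proof. ∎
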